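\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hfill$\square$\vspace{6pt}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}

\title[Components of Spaces of Line Transversals]{Cremona Coordinates and the
Components\\ of a Space of Line Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 In 1995, Goodman, Pollack, and Wenger proved that each connected component of
 the space of line transversals to finitely many disjoint compact convex sets
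 in $\R^3$ is a convex set of lines.
 We show that this fails in every dimension $d\geq 4$.
 Using Cremona coordinates, we also realize every open subset of $\R^{d-2}$, up
 to homotopy, as the space of transversals to $d{+}1$ disjoint open convex sets
 in $\R^d$, all but one of them boxes.
 For $n$ disjoint open convex sets in $\R^d$, a component can have homology in
 degree $j\geq 1$ exactly when $j\leq\min\{n{-}4,d{-}3\}$.
 This refutes the acyclicity conjecture of Cheong, Goaoc, and Holmsen in the
 two remaining dimensions, $4$ and $5$.
 We also show that minimal pinnings of a line by disjoint polytopes have
 unbounded size when $d\geq 4$.
\end{abstract}

\maketitle

\section*{Introduction}
The points common to a family $\F$ of convex sets form a convex set.
The space $T(\F)$ of lines that meet every member of $\F$ need not even be
connected: for four disjoint convex sets in $\R^3$ it can have arbitrarily many
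components (see~\cite[\S1]{RKS12}).
One may still hope that each component behaves like a convex set.
Goodman and Pollack~\cite{GP95} call a set of lines {\it convex} if it is the
set of all line transversals to some family of convex sets.
In three dimensions the hope is justified~\cite{GPW95}.

\begin{thm}[Goodman, Pollack, and Wenger]\label{T:GPW}
 If $\F$ is a finite family of pairwise disjoint compact convex sets in $\R^3$,
 then every connected component of $T(\F)$ is convex.
\end{thm}

As far as we know, it has been open since 1995 whether this persists in higher
dimensions.
It does not.

\begin{thm}\label{T:Nonconvex}
 For every $d\geq 4$ there is a family $\F$ of nine pairwise disjoint convex
 polytopes in $\R^d$ such that some connected component of $T(\F)$ is not
 convex.
\end{thm}

We prove this in Section~\ref{S:Nonconvex}, where we also extend it to
$k$-flats for $1\leq k\leq d{-}3$ (Corollary~\ref{C:Flats}).

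The same question has a topological form.
Cheong, Goaoc, and Holmsen~\cite[Theorem~1.3]{CGH24} proved that for two or more
pairwise disjoint open convex sets in $\R^3$, every component of $T(\F)$ is
acyclic.
They conjectured the same in $\R^d$~\cite[Conjecture~4.5]{CGH24}.
Jiang and Tancer~\cite{JT26} recently disproved this for $d\geq 6$ by producing
homology in degree $j$ in $\R^{3j+3}$.
Their work leaves open the dimensions $4$ and $5$, and it does not determine the
homotopy types of the examples.
We show that the topology can be prescribed.

\begin{thm}\label{T:Universal}
 Let $d\geq 3$.
 \begin{enumerate}
  \item Every open subset of $\R^{d-2}$ is homotopy equivalent to $T(\F)$ for
   some family $\F$ of $d{+}1$ pairwise disjoint bounded open convex sets in
   $\R^d$.
  \item Every compact subset of $\R^{d-2}$ is homeomorphic to $T(\F)$ for some
   family $\F$ of $d{+}1$ pairwise disjoint convex bodies in $\R^d$.
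 \end{enumerate}
 In both cases, $d$ of the sets are boxes.
\end{thm}

For instance, the transversals to five disjoint open convex sets in $\R^4$ can
have the homotopy type of a circle.
Neither the dimension nor the number of sets in~(1) can be lowered.

\begin{thm}\label{T:Limits}
 Let $\F$ be a family of $n\geq 3$ pairwise disjoint open convex sets in $\R^d$,
 where $d\geq 3$, and let $X$ be a connected component of $T(\F)$.
 \begin{enumerate}
  \item $X$ is homotopy equivalent to an open subset of $\R^{n-3}$.
  \item $H_j(X)=0$ for all $j\geq d{-}2$.
 \end{enumerate}
\end{thm}

These two theorems are proved in Section~\ref{S:Topology}.
Together they give all the homotopy types of components when $n\leq d{+}1$, and
for every $n$ and $d$ they give the degrees in which homology can occur
(Corollary~\ref{C:Range}).

Our starting point is the work of Goodman, Holmsen, Pollack, Ranestad, and
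Sottile~\cite{GHPRS}, recalled in Section~\ref{S:Cremona}.
In their Cremona coordinates, meeting a box is a convex condition on an
ascending line, and an affine space of lines rules a determinantal variety.
Both of our constructions begin with such an affine space, cut out by boxes.
For Theorem~\ref{T:Universal} its lines rule a hypersurface, and a piece of a
hyperplane section of this hypersurface is strictly convex.
One more convex set then selects any subset of the rulings that we please, and
Cremona convexity supplies the homotopy.
When $d=3$ the hypersurface is a doubly ruled quadric, a familiar source of
examples~\cite{HM04,JT26}.
The plan of using a ruled hypersurface in higher dimensions is described by Jiang
and Tancer~\cite[\S2]{JT26}, who found their candidates too flat and used a
product of quadrics instead.

The smallest components are single lines.
A family {\it pins} a line $\ell$ if $\ell$ is an isolated point of its space of
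transversals.
Aronov, Cheong, Goaoc, and Rote~\cite{ACGR11} proved a Helly-type theorem for
this property: a minimal family of polytopes in $\R^3$ that pins $\ell$, with no
facet coplanar with $\ell$, has at most eight members, and at most six if they
are disjoint.
We show in Theorem~\ref{T:Pinning} that there is no such bound when $d\geq 4$.

Two questions remain.
We do not know the exact list of homotopy types when $d\geq 4$ and $n>d{+}1$,
nor whether Theorem~\ref{T:GPW} extends to $(d{-}2)$-flats in $\R^d$.

\section{Affine spaces of ascending lines in $\R^d$}\label{S:Cremona}

Write the points of $\R^d$ as $(z,t)$ with $z\in\R^{d-1}$, and call $t$ the
{\it time}.
A line on which $t$ is not constant has the form $z=x+tv$.
We call $x$ its {\it foot} and $v$ its {\it slope}.
The line is {\it ascending} if every $v_i$ is positive.
Its coordinate $z_i$ then takes the values $0$ and $1$ at the times
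 \begin{equation}\label{E:Cremona}
   \alpha_i\ =\ -\frac{x_i}{v_i}\qquad\mbox{and}\qquad
   \beta_i\ =\ \frac{1}{v_i}-\frac{x_i}{v_i}\,,
   \qquad\mbox{for}\quad i=1,\dotsc,d{-}1\,.
 \end{equation}
Up to normalization and a linear substitution, these are the {\it Cremona
coordinates} $x_i/v_i$ and $1/v_i$ of~\cite{GHPRS}, and we keep that name.
They identify the space of ascending lines with the open convex subset of
$\R^{2d-2}$ where $\alpha_i<\beta_i$ for all $i$.

By a {\it box} we mean a product of $d$ bounded intervals, all open or all
closed.
Closed boxes may be degenerate; in particular a point is a box.
The next statement is~\cite[Theorem~2]{GHPRS} for ascending lines, in our
normalization.

\begin{prop}\label{P:Convex}
 The ascending lines that meet a box form a convex set in Cremona coordinates.
\end{prop}

\noindent{\it Proof.}
 The coordinate $z_i$ takes the value $c$ at time $(1-c)\alpha_i+c\beta_i$.
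 Thus each of the $d$ factors of the box determines an interval of times whose
 endpoints are affine functions of $(\alpha,\beta)$.
 The line meets the box exactly when these intervals have a common point.
 This says that every left endpoint is at most every right endpoint, with strict
 inequalities for an open box.
\QED

In the same way, meeting a flat on which two coordinates are fixed is an affine
equation in Cremona coordinates.
We use two systems of such equations.

\begin{ex}\label{Ex:Star}
 Let $d=4$.
 The equations $\alpha_i=i$ for $i=1,2,3$ say that the line meets the three
 planes $\{z_i=0,\ t=i\}$.
 The transversals to these planes, ascending or not, are the lines
 \begin{equation}\label{E:Star}
   \ell_v\ \colon\quad z_i\ =\ v_i\,(t-i)\qquad\mbox{for}\quad i=1,2,3\,,
 \end{equation}
 one for each slope $v\in\R^3$.
 The line $\ell_0$ is the $t$-axis.
 We write $\sigma(v)=v_1+v_2+v_3$ and let $\Pi\subset\R^3$ be the plane
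 $\sigma=0$.
\end{ex}

\begin{ex}\label{Ex:Chain}
 Let $d\geq 3$, and set $\beta_0=1$ and $\alpha_d=d$.
 The equations
 \begin{equation}\label{E:Chain}
    \alpha_j\ =\ \beta_{j-1}\qquad\mbox{for}\quad j=1,\dotsc,d
 \end{equation}
 define an affine space of dimension $d{-}2$.
 It contains the line $\ell_*$ given by $z_i=t-i$.
 Since $z_i=v_i(t-\alpha_i)$ and $z_i-1=v_i(t-\beta_i)$, its lines lie on the
 hypersurface
\[
   (t-1)\prod_{i=1}^{d-1}(z_i-1)\ =\ (t-d)\prod_{i=1}^{d-1}z_i\,.
\]
 This has degree $d{-}1$, and is one of the determinantal scrolls
 of~\cite[\S2.2]{GHPRS}.
\end{ex}

\begin{rem}
 When $d=4$, the plane $\Pi$ is the infinitesimal form of this scroll.
 Put $u_i=z_i-t+i$ and replace $z$ by the coordinates
 $(3u_1,\,2u_2-2u_1,\,u_3-u_2)$.
 To first order in $a$ and $b$, the ruling with $\alpha_2=2+a$ and
 $\alpha_3=3+b$ becomes the line $\ell_v$ with
 $v=(-3a,\,4a-2b,\,2b-a)\in\Pi$.
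\end{rem}

Some of our sets first appear inside hyperplanes.
They can be thickened without gaining transversals.

\begin{lem}\label{L:Thicken}
 Let $A$ be a bounded $(d{-}1)$-dimensional convex subset of a hyperplane $H$,
 either relatively open or compact.
 Let $V$ be a compact set of directions, none parallel to $H$.
 Arbitrarily close to $A$ there is a $d$-dimensional convex set $A'$,
 respectively open or compact, such that a line with direction in $V$ meets $A'$
 if and only if it meets $A$.
 If $A$ is a polytope, then $A'$ is a polytope with no facet parallel to a
 direction in $V$.
\end{lem}

\noindent{\it Proof.}
 Take a segment perpendicular to $H$ whose midpoint is in the relative interior
 of $A$.
 Make it so short that its projection to $H$ along each direction in $V$ lies in
 that relative interior.
 Let $A'$ be the convex hull of $A$ and the segment, or the interior of this hull
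 in the open case.
 Then $A'$ contains $A$, and each of the projections maps $A'$ into $A$.
 If $A$ is a polytope, a facet of $A'$ joins an endpoint of the segment to a facet
 of $A$.
 As the endpoint projects to the relative interior of $A$, this facet of $A'$ is
 not parallel to the direction of projection.
\QED

\section{Components that are not convex}\label{S:Nonconvex}

We find nine sets in $\R^4$ whose transversals include $\ell_0$ and, in a
different component, a loop of lines that is symmetric about $\ell_0$.
The symmetry forces $\ell_0$ into every convex set of lines that contains the
component of the loop.

\subsection{Bending a linear condition}
We use the lines $\ell_v$ of Example~\ref{Ex:Star}.
For a real number $s\notin\{1,2,3\}$, let $D_s$ be the diagonal matrix with
entries $1/(s-i)$, and put
\[
   \lambda_s(v)\ =\ \sigma(D_sv)\ =\
   \frac{v_1}{s-1}+\frac{v_2}{s-2}+\frac{v_3}{s-3}\,.
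\]
The {\it coordinates at $s$} on $\R^4$ are $\zeta=D_sz$ and $\tau=t-s$.
Along $\ell_v$ we have
 \begin{equation}\label{E:Local}
   \zeta\ =\ v+\tau D_sv\qquad\mbox{and}\qquad
   \sigma(\zeta)\ =\ \sigma(v)+\tau\lambda_s(v)\,.
 \end{equation}
Thus for every $s$, the line $\ell_v$ meets the plane $\tau=\sigma(\zeta)=0$
exactly when $\sigma(v)=0$.
Two convex sets near this plane can impose a perturbed equation, which need not
be convex.

\begin{lem}\label{L:Bend}
 Fix $r>0$, a real number $s\notin\{1,2,3\}$, and a smooth function
 $g\colon\R\to\R$.
 For all small $\eps>0$ there are compact convex sets $K^+$ and $K^-$ in $\R^4$,
 with $0<\pm(t-s)=O(\eps)$ on $K^\pm$, that have the following property.
 Let $v\in[-r,r]^3$ and put
\[
   \Delta(v)\ =\ \sigma(v)-\eps\, g(\lambda_s(v))\,.
\]
 If $|\Delta(v)|\leq\eps^{3/2}$, then $\ell_v$ meets both sets.
 If $\ell_v$ meets both sets, then $|\Delta(v)|\leq 3\eps^{3/2}$.
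\end{lem}

\noindent{\it Proof.}
 Write $\lambda=\lambda_s$ and $Z=[-r-1,r+1]^3$.
 Choose $b$ with $\lambda+b>0$ on $Z$, and $M>0$ with $2M\geq|g''|$ on
 $\lambda(Z)$.
 The affine function $m=M(\lambda+b)$ is positive on $Z$, and the two functions
 $\varphi^\pm=m\lambda\pm g\circ\lambda$ are convex on $Z$.
 In the coordinates at $s$, define compact convex sets by
\[
  K^\pm\ \colon\quad \zeta\in Z\,,\qquad \tau\ =\ \pm\eps\, m(\zeta)\,,\qquad
   \pm\sigma(\zeta)-\eps\,\varphi^\pm(\zeta)\ \geq\ -2\eps^{3/2}\,.
\]
 The estimates that follow are uniform for $v\in[-r,r]^3$.
 For small $\eps$, the line $\ell_v$ crosses the hyperplane
 $\tau=\pm\eps\,m(\zeta)$ in a single point.
 There $\tau=O(\eps)$ and $\zeta=v+O(\eps)$, so $\zeta\in Z$.
 By~\eqref{E:Local}, at this point
 \begin{align*}
  \pm\sigma(\zeta)-\eps\,\varphi^\pm(\zeta)\ &=\
   \pm\sigma(v)+\eps\,m(\zeta)\bigl(\lambda(v)-\lambda(\zeta)\bigr)
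    \mp\eps\,g(\lambda(\zeta))\\
   &=\ \pm\Delta(v)+O(\eps^2)\,.
 \end{align*}
 Both assertions follow once the error term is at most $\eps^{3/2}$.
\QED

\subsection{A loop of lines and its axis}
We apply Lemma~\ref{L:Bend} at three different times.

\begin{prop}\label{P:Loop}
 There are a family $\F_0$ of nine compact convex sets in $\R^4$, a quadratic
 form $\nu$ on $\R^3$, and a continuous curve $v(\theta)$ in $\R^3$ with
 $v(\theta+\pi)=-v(\theta)$, such that the following hold.
 \begin{enumerate}
  \item The nine sets occupy pairwise disjoint intervals of time, which may be
    taken as close as we wish to the points $1,2,3,4,4,5,5,6,6$.
  \item Every line $\ell_{v(\theta)}$ is a transversal to $\F_0$, and
    $\nu(v(\theta))>3$.
  \item No transversal to $\F_0$ has a slope $v$ with $\nu(v)=3$.
 \end{enumerate}
\end{prop}

\noindent{\it Proof.}
 Consider the linear forms
\[
   \mu_4\ =\ \lambda_4\,,\qquad \mu_5\ =\ -8\lambda_5\,,\qquad
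   \mu_6\ =\ 10\lambda_6\,.
\]
 They are coordinates on $\R^3$, because for $v\neq 0$ the rational function
 $s\mapsto\lambda_s(v)$ has at most two zeros.
 Comparing coefficients gives
 \begin{equation}\label{E:Sum}
    \sigma\ =\ 3(\mu_4+\mu_5+\mu_6)\,.
 \end{equation}
 Put $\nu=\mu_4^2+\mu_5^2+\mu_6^2$ and $G(\mu)=\mu^3-3\mu$.
 Choose $r$ so that $[-r,r]^3$ contains every $v$ for which all
 $|\mu_s(v)|\leq 3$.

 The first three members of $\F_0$ are the degenerate boxes
\[
   \{t=i\ \mbox{ and }\ |z_k|\leq r|i-k|\ \mbox{ for }k=1,2,3\}\,,
   \qquad i=1,2,3\,.
\]
 Their transversals are exactly the lines $\ell_v$ with $v\in[-r,r]^3$.
 The other six members come from Lemma~\ref{L:Bend} for $s=4,5,6$, with a common
 $\eps$ and with $g$ chosen so that the function $\Delta$ is
\[
   \Delta_s\ =\ \sigma-\eps\,G(\mu_s)\,.
\]
 Statement (1) holds when $\eps$ is small.

 Define $v(\theta)$ by
\[
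   \mu_s(v(\theta))\ =\ 2\cos\Bigl(\theta+\frac{2\pi s}{3}\Bigr)
      +\frac{2\eps}{9}\cos 3\theta\qquad\mbox{for}\quad s=4,5,6\,.
\]
 Then $v(\theta+\pi)=-v(\theta)$ and $\nu(v(\theta))=6+O(\eps)$.
 By~\eqref{E:Sum} we have $\sigma(v(\theta))=2\eps\cos3\theta$.
 Since $G(2\cos\phi)=2\cos3\phi$, we also have
 $G(\mu_s(v(\theta)))=2\cos3\theta+O(\eps)$.
 Hence $\Delta_s(v(\theta))=O(\eps^2)$, and Lemma~\ref{L:Bend} gives (2) for small
 $\eps$.

 Suppose that (3) fails for a sequence of $\eps$ tending to $0$.
 By Lemma~\ref{L:Bend}, the slope of any transversal satisfies
\[
   \sigma\ =\ O(\eps)\qquad\mbox{and}\qquad
   |G(\mu_s)-G(\mu_{s'})|\ \leq\ 6\eps^{1/2}\quad\mbox{for }s,s'\in\{4,5,6\}\,.
\]
 Passing to a limit in $[-r,r]^3$, we obtain a point where $\nu=3$, where
 $\mu_4+\mu_5+\mu_6=0$, and where the three numbers $G(\mu_s)$ have a common
 value $\kappa$.
 If the $\mu_s$ are all equal, then they vanish and $\nu=0$.
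 Otherwise two of them are distinct roots of $\mu^3-3\mu-\kappa$.
 The roots of this cubic sum to zero, so $\mu_4,\mu_5,\mu_6$ are its three roots,
 counted with multiplicity, and the sum of their squares is $6$.
 Both cases contradict $\nu=3$.
\QED

\noindent{\it Proof of Theorem~$\ref{T:Nonconvex}$.}
 Place $\F_0$ in the subspace $\R^4$ of $\R^d$ where $z_i=0$ for $i>3$.
 Extend $\nu$ to $\R^{d-1}$ as a function of the first three coordinates.
 Replace each member of $\F_0$ by a polytope in $\R^d$ that contains it in its
 interior and lies within distance $\delta$ of it.
 Call the resulting family $\F$.

 For small $\delta$ these polytopes occupy disjoint intervals of time, so they are
 disjoint, and their transversals have uniformly bounded feet and slopes.
 A limit of such transversals as $\delta\to0$ is a transversal to $\F_0$, and so
 it lies in $\R^4$.
 By Proposition~\ref{P:Loop}(3), we may therefore fix $\delta$ so that no
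 transversal to $\F$ has a slope with $\nu=3$.
 Let $X$ be the component of $T(\F)$ that contains the lines $\ell_{v(\theta)}$.
 Then $\nu>3$ on $X$, so $\ell_0\notin X$.
 Each line $\ell_{v(\theta)}$ meets the interior of every polytope, so its small
 translates also belong to $X$.

 Let $K$ be any non-empty convex set that misses the $t$-axis $\ell_0$.
 Its projection to $\R^{d-1}$ misses the origin, so there is a non-zero linear
 form $\xi$ with $\xi(z)\leq 0$ on $K$.
 Since $v(\theta+\pi)=-v(\theta)$, there is a $\theta$ with $\xi(v(\theta))=0$.
 Then $\xi(z)$ is constant on $\ell_{v(\theta)}$, and by~\eqref{E:Star} it has the
 opposite constant value on $\ell_{v(\theta+\pi)}$.
 On one of these two lines it is non-negative, and on a small translate of that
 line it is positive.
 This translate is a member of $X$ that misses $K$.

 Thus every convex set that meets all the lines of $X$ also meets $\ell_0$.
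 As $\ell_0\notin X$, the component $X$ is not the set of transversals to any
 family of convex sets.
\QED

Convexity for sets of $k$-flats is defined just as for lines.
The analog of disjointness is that the family be {\it $(k{-}1)$-separated}, which
means that no $(k{-}1)$-flat meets $k{+}1$ of its members.

\begin{cor}\label{C:Flats}
 For $1\leq k\leq d{-}3$ there is a $(k{-}1)$-separated family of $k{+}8$ compact
 convex sets in $\R^d$ whose space of $k$-flat transversals has a component that
 is not convex.
\end{cor}

\noindent{\it Proof.}
 Let $k\geq 2$, let $(t_1,\dotsc,t_9)=(1,2,3,4,4,5,5,6,6)$, and let
 $e_1,\dotsc,e_{k-1}$ be a basis of $\R^{k-1}$.
 For general points $p_1,\dotsc,p_9\in\R^{k-1}$, consider the vectors
 $(1,t_i,p_i)$ and $(0,0,e_j)$ in $\R^{k+1}$.
 Any $k{+}1$ of them that include at least three of the first kind are
 independent.
 Indeed, their determinant is a non-zero polynomial in the $p_i$, as we see by
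 putting $p_i=0$ for two vectors with different $t_i$ and letting the other $p_i$
 be the omitted $e_j$.

 Let $K_1,\dotsc,K_9\subset\R^{d-k+1}$ and $X$ be as in the preceding proof, and
 let $I_i$ be the interval of time occupied by $K_i$.
 Take the $I_i$ so close to the $t_i$ that these independences persist when each
 $t_i$ is replaced by any point of $I_i$.
 As the $I_i$ are disjoint, every $k{+}1$ of the vectors are then independent.
 By compactness, this remains true when each $(0,0,e_j)$ is replaced by a vector
 $(1/R,t/R,e_j)$ with $t\in I_1$ and $R$ large, and the determinants are bounded
 away from zero.

 In $\R^d=\R^{d-k+1}\times\R^{k-1}$, with coordinates $(z,t,p)$, take the sets
\[
   K_i\times\{p_i\}\quad(1\leq i\leq 9)\qquad\mbox{and}\qquad
   K_1\times\{Re_j\}\quad(1\leq j\leq k{-}1)\,.
\]
 Any $k{+}1$ points from different sets have affinely independent coordinates
 $(t,p)$.
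 So the family is $(k{-}1)$-separated, and each $k$-flat transversal is a graph
 $z=x+tv+\Lambda p$ with $\Lambda$ linear.
 By Cramer's rule $x$, $v$, and $\Lambda$ remain bounded as $R\to\infty$, and the
 last $k{-}1$ sets then give $\Lambda=O(1/R)$.
 Every limit of the lines $z=x+tv$ is thus a transversal to $K_1,\dotsc,K_9$.
 Hence for large $R$, no $k$-flat transversal has $\nu(v)=3$.

 The flats $\ell\times\R^{k-1}$ for $\ell\in X$ therefore lie in a component that
 omits $\ell_0\times\R^{k-1}$.
 If a convex set meets all of them, then its projection to $\R^{d-k+1}$ meets
 $\ell_0$, so the set itself meets $\ell_0\times\R^{k-1}$.
\QED

\subsection{Isolated transversals}
The lines with slope in $\Pi$ also give large minimal pinnings.

\begin{thm}\label{T:Pinning}
 For every $d\geq 4$ and every $N\geq 3$, there is a minimal pinning of a line in
 $\R^d$ by at least $N$ pairwise disjoint $d$-dimensional polytopes, none of
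 which has a facet parallel to the line.
\end{thm}

\noindent{\it Proof.}
 Suppose first that $d=4$.
 We pin $\ell_0$ by half-hyperplanes, each described in the coordinates at some
 time $s$.
 Begin with the five sets
\[
   \{\tau=0,\ \ (-1)^s\sigma(\zeta)\geq 0\}\qquad\mbox{for}\quad s=4,\dotsc,8\,.
\]
 On the line $z_i=v_i(t-i)+a_i$, the value of $\sigma(\zeta)$ at time $s$ is
\[
   \sigma(v)+\lambda_s(a)\ =\ \frac{q(s)}{(s-1)(s-2)(s-3)}\,,
\]
 where $q$ is a polynomial of degree at most $3$.
 Since $q(4)-4q(5)+6q(6)-4q(7)+q(8)=0$, the five inequalities force $q=0$.
 The transversals to these five sets are thus exactly the lines $\ell_v$ with
 $v\in\Pi$.

 For $v\in\Pi$, the numerator of the rational function $s\mapsto\lambda_s(v)$ has
 degree at most $1$.
 Taking its root identifies the projective line of $\Pi$ with the circle
 $\R\cup\{\infty\}$, so that $\lambda_s$ vanishes at the point $s$.
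 Given $s\notin\{1,2,3\}$ and a linear form $\rho$, consider the set
 \begin{equation}\label{E:Tilted}
    \{\tau=\rho(\zeta),\ \ \sigma(\zeta)\geq 0\}\,.
 \end{equation}
 By~\eqref{E:Local}, for small $v\in\Pi$ the line $\ell_v$ crosses its hyperplane
 where $\tau=\rho(v)/(1-\rho(D_sv))$ and $\sigma(\zeta)=\tau\lambda_s(v)$.
 So $\ell_v$ misses the set exactly when $\rho(v)\lambda_s(v)<0$.
 By the choice of $\rho$, this inequality can define any open arc of the circle
 that has two distinct endpoints, one of them $s$.

 Cover the circle by $N$ such arcs, none redundant, so that the chosen endpoints
 $s$ are distinct real numbers outside $\{1,\dotsc,8\}$.
 Add the corresponding $N$ sets~\eqref{E:Tilted} to the first five.
 This family pins $\ell_0$.
 If one of the $N$ sets is removed, then there is a non-zero $v\in\Pi$ such that
 $\ell_{cv}$ is a transversal for all small $c$.
 Hence a minimal pinning subfamily contains all $N$ of them.

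 For $d>4$, multiply these sets by $\R^{d-4}$.
 For each new coordinate $z_i$, add three sets $\{t=s,\ \pm z_i\geq0\}$ at unused
 times, with alternating signs.
 They force $z_i=0$ along every transversal.

 Finally, the hyperplanes of our sets cross $\ell_0$ at distinct points.
 Intersect each set with a small cube centered at its crossing point, and apply
 Lemma~\ref{L:Thicken} with $V$ a small neighborhood of the direction of
 $\ell_0$.
 This yields disjoint polytopes, each met by the same lines near $\ell_0$ as the
 set it replaces.
\QED

\section{The topology of a component}\label{S:Topology}

We first prove Theorem~\ref{T:Universal} using the scroll of
Example~\ref{Ex:Chain}.
We then prove Theorem~\ref{T:Limits} by mapping a space of transversals, with
convex fibers, to spaces of smaller dimension.

\subsection{A chain of boxes}
Keep the conventions $\beta_0=1$ and $\alpha_d=d$, and consider the open wedges
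 \begin{gather*}
   Q_1\ =\ \{z_1>0,\ t<1\}\,,\qquad Q_d\ =\ \{t>d,\ z_{d-1}<1\}\,,\\
   Q_j\ =\ \{z_j>0,\ z_{j-1}<1\}\qquad\mbox{for}\quad 1<j<d\,.
 \end{gather*}
An ascending line is in $Q_j$ exactly during the times $\alpha_j<t<\beta_{j-1}$,
and in its closure during $\alpha_j\leq t\leq\beta_{j-1}$.
Thus the wedges relax the equations~\eqref{E:Chain} to inequalities.
The point $P_j$ of $\ell_*$ at time $j$ lies on the edge of $Q_j$.
Let $B_j$ be the intersection of $Q_j$ with the open cube of side $2/5$ centered
at $P_j$.
These are open boxes with pairwise disjoint closures.

Suppose that a line meets all the closed boxes $\overline{B_j}$.
Between $\overline{B_1}$ and $\overline{B_2}$ each coordinate increases by an
amount in $[3/5,7/5]$, so the line is ascending, with
 \begin{equation}\label{E:Slopes}
    3/7\ \leq\ v_i\ \leq\ 7/3\qquad\mbox{for}\quad i=1,\dotsc,d{-}1\,.
 \end{equation}
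In $\overline{B_i}$ it has a point with $|t-i|\leq1/5$ and $|z_i|\leq 1/5$.
Hence $|\alpha_i-i|\leq 2/3$, and in particular $\alpha_i>0$.

Any ascending line with all $\alpha_i>0$ has its foot $x$ in the negative orthant,
and~\eqref{E:Cremona} gives $\beta_i/\alpha_i=1-1/x_i$.
Define a function on that orthant by
\[
   f(x)\ =\ \sum_{i=1}^{d-1}\log\Bigl(1-\frac{1}{x_i}\Bigr)\ -\ \log d\,.
\]
For such a line we then have
 \begin{equation}\label{E:Foot}
   f(x)\ =\ \sum_{j=1}^{d}\log\frac{\beta_{j-1}}{\alpha_j}\,.
 \end{equation}
Conversely, given $x$ in the negative orthant, put $\gamma=e^{-f(x)/d}$ and define
an ascending line $L(x)$ with foot $x$ by the recursion
\[
   \alpha_j\ =\ \gamma\beta_{j-1}\,,\qquad
   \beta_j\ =\ \Bigl(1-\frac{1}{x_j}\Bigr)\alpha_j\,,
   \qquad\mbox{for}\quad j=1,\dotsc,d{-}1\,.
\]
By~\eqref{E:Foot}, it also satisfies $\alpha_d=\gamma\beta_{d-1}$.
The line $L(x)$ depends continuously on $x$, and it equals $\ell_*$ at the point
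$x_*=(-1,-2,\dotsc,1{-}d)$, where $f$ vanishes.

\begin{prop}\label{P:Feet}
 There is a neighborhood $O$ of $x_*$ for which the following hold.
 \begin{enumerate}
  \item A transversal to the open boxes $B_j$ has a foot $x$ with $f(x)>0$.
    A transversal to their closures has $f(x)\geq0$, and if $f(x)=0$ then it is
    the line $L(x)$.
  \item For $x\in O$, the line $L(x)$ meets all the open boxes if $f(x)>0$, and
    all their closures if $f(x)\geq 0$.
 \end{enumerate}
\end{prop}

\noindent{\it Proof.}
 The terms of~\eqref{E:Foot} are positive for a transversal to the open boxes and
 non-negative for a transversal to their closures.
 If they all vanish, then the line satisfies the recursion for $L(x)$ with
 $\gamma=1$.
 This proves (1).

 For (2), consider the point of $L(x)$ at time $(\alpha_j+\beta_{j-1})/2$.
 It lies in $Q_j$ if $f(x)>0$ and in $\overline{Q_j}$ if $f(x)\geq 0$.
 It equals $P_j$ when $x=x_*$, so it lies in the cube about $P_j$ when $x$ is near
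 $x_*$.
\QED

\noindent{\it Proof of Theorem~$\ref{T:Universal}$.}
 The Hessian of $f$ is diagonal, and on the negative orthant
\[
  \frac{\partial f}{\partial x_i}\ =\ \frac{1}{x_i(x_i-1)}\ >\ 0
  \qquad\mbox{and}\qquad
  \frac{\partial^2 f}{\partial x_i^2}\ =\
    \frac{1}{x_i^2}-\frac{1}{(x_i-1)^2}\ >\ 0\,.
\]
 Write $x=(x',x_{d-1})$.
 By the implicit function theorem, we may shrink $O$ to a product $W_0\times I$ of
 an open ball and an open interval on which $f(x)$ has the sign of
 $x_{d-1}-h(x')$, for a smooth function $h\colon W_0\to I$.
 Differentiating $f(x',h(x'))=0$ twice shows that the Hessian of $h$ is negative
 definite.
 Choose an open ball $W$ with $\overline{W}\subset W_0$, and a number $c\in I$
 with $c<h$ on $\overline{W}$.
 If $\psi$ is any smooth function on $\R^{d-2}$ and $\eta>0$ is small, then on
 $\overline{W}$ the functions $h\pm\eta\psi$ are concave, exceed $c$, and take
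 values in $I$.

 Since $W$ is homeomorphic to $\R^{d-2}$, we may assume that the set to be
 realized lies in $W$.
 Recall that every closed subset of $\R^{d-2}$ is the zero set of a non-negative
 smooth function.

 (1) Let $U\subset W$ be open, and choose $\psi\geq0$ that is positive exactly on
 $U$.
 In the hyperplane $t=0$, take the relatively open convex set
\[
   A\ =\ \{x\mid x'\in W,\ \ c<x_{d-1}<h(x')+\eta\psi(x')\}\ \subset\ O\,.
\]
 Thicken it to $A'$ by Lemma~\ref{L:Thicken}, for the directions allowed
 by~\eqref{E:Slopes}, keeping it disjoint from the boxes.
 Let $\F=\{A',B_1,\dotsc,B_d\}$.
 Then $T(\F)$ consists of the transversals to the boxes whose feet lie in $A$.
 By Proposition~\ref{P:Feet}, these feet form the set
\[
   A_+\ =\ \{x\mid x'\in U,\ \ h(x')<x_{d-1}<h(x')+\eta\psi(x')\}\,,
\]
 and $L$ embeds $A_+$ in $T(\F)$.
 Note that $A_+$ is homeomorphic to $U\times(0,1)$.

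 Let $\ell\in T(\F)$ have foot $x$.
 Both $\ell$ and $L(x)$ meet the boxes $B_1,\dotsc,B_d$ and the degenerate box
 $\{(x,0)\}$.
 By Proposition~\ref{P:Convex}, so does every line on the segment that joins them
 in Cremona coordinates.
 Moving along these segments is a deformation retraction of $T(\F)$ onto $L(A_+)$.
 Thus $T(\F)$ is homotopy equivalent to $U$.

 (2) Let $C\subset W$ be compact, and choose $\psi\geq 0$ with zero set $C$.
 Take the closed boxes together with the thickening of the compact convex set
\[
   A\ =\ \{x\mid x'\in\overline{W},\ \ c\leq x_{d-1}\leq h(x')-\eta\psi(x')\}\,.
\]
 We have $f\leq0$ on $A$, with equality exactly at the points $(x',h(x'))$ for
 $x'\in C$.
 By Proposition~\ref{P:Feet}, the map $x'\mapsto L(x',h(x'))$ is a homeomorphism
 from $C$ onto the space of transversals.
\QED

\subsection{Marked points and slopes}
We use a standard fact.
Let $Y$ be a metrizable space and let $E\subset Y\times\R^m$ be an open set whose
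fibers over $Y$ are convex.
Then the projection of $E$ onto its image, which is open in $Y$, is a homotopy
equivalence.
Indeed, a partition of unity combines constant local sections into a global
section, and $E$ retracts onto this section along segments.

The proof of part (1) below passes from a line to the cross-ratios of $n$ points
on it.
This is the correspondence between lines and $M_{0,n}$ studied by
Kapranov~\cite{Ka93}, whose relation to Cremona coordinates is noted
in~\cite{GHPRS}.
Part (2) extends the theorem of Cheong, Goaoc, and Holmsen, and shares their
approach through the set of directions.\medskip

\noindent{\it Proof of Theorem~$\ref{T:Limits}$.}
 As the members of $\F$ are open and disjoint, the order in which a transversal
 meets them is locally constant, up to reversal.
 Number them $K_1,\dotsc,K_n$ in the order given by $X$.
 Let $T$ be the space of lines that meet them in this order, oriented accordingly.
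 Then $X$ is a component of $T$, and it is enough to prove both statements for
 $T$.

 (1) Let $T'$ be the space of lines $\ell\in T$ with marked points
 $p_i\in\ell\cap K_i$.
 Parametrize each line by arc length from its point nearest the origin.
 This makes $T'$ an open subset of $T\times\R^n$ whose fibers are non-empty
 products of intervals, so $T'$ is homotopy equivalent to $T$.

 Let $\widehat{K}_i\subset\R^{d+1}$ be the open convex cone of positive multiples
 of $K_i\times\{1\}$.
 Put $r_2=1$, and let $E$ be the open set of all
 $(a,b,r_3,\dotsc,r_{n-1})\in\R^{2d+2}\times\R^{n-3}$ with
 $r_2<r_3<\dotsb<r_{n-1}$ and
\[
   a\in\widehat{K}_1\,,\qquad b\in\widehat{K}_n\,,\qquad
   a+r_ib\in\widehat{K}_i\quad\mbox{for}\quad 1<i<n\,.
\]
 The rays through $a,\ a+r_2b,\dotsc,a+r_{n-1}b,\ b$ cross $\R^d\times\{1\}$ in
 points $p_1,\dotsc,p_n$, which lie on a line in this order.
 Conversely, the marked points and the last coordinate of $a$ determine an element
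 of $E$ continuously: $p_1$ gives $a$, then $p_2$ and $p_n$ give $b$, and $p_i$
 gives $r_i$.
 So $E$ is homeomorphic to $T'\times(0,\infty)$.
 For fixed $r_3,\dotsc,r_{n-1}$ the conditions on $(a,b)$ are convex.
 Hence $E$, and with it $T$, is homotopy equivalent to an open subset of
 $\R^{n-3}$.

 (2) Choose affine coordinates with $t<0$ on $K_1$ and $t>0$ on $K_2$.
 Every transversal now has a slope, and the lines of $T$ are oriented by
 increasing time.
 The feet of the transversals with a given slope form a convex set, so either all
 or none of these transversals lie in $T$.
 Thus $T$ is homotopy equivalent to its open set of slopes $S\subset\R^{d-1}$.
 We claim that every point $v_0\notin S$ is the origin of a ray that misses $S$.

 Suppose first that some transversal has slope $v_0$.
 It meets $K_j$ before $K_i$ for some $i<j$.
 Take an affine function that is negative on $K_i$ and positive on $K_j$.
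 Its derivative along $(v,1)$ is an affine function of $v$ that is positive on $S$
 and negative at $v_0$.
 It stays negative on some ray from $v_0$.

 Suppose next that no transversal has slope $v_0$.
 Then the images of the $K_i$ under $\pi(z,t)=z-tv_0$ have no common point.
 By Helly's theorem in $\R^{d-1}$, there are indices $i_1<\dotsb<i_k$ with
 $k\leq d$ such that the open convex set
 $\pi(K_{i_1})\times\dotsb\times\pi(K_{i_k})$ misses the diagonal of
 $(\R^{d-1})^k$.
 Separating it from the diagonal gives linear forms $\xi_1,\dotsc,\xi_k$ on
 $\R^{d-1}$ such that
\[
   \sum_{j=1}^k\xi_j\ =\ 0\,,\qquad\mbox{and}\qquad
   \sum_{j=1}^k\xi_j(\pi(q_j))\ >\ 0\quad\mbox{whenever all }q_j\in K_{i_j}\,.
\]
 Put $\omega_j=\xi_{j+1}+\dotsb+\xi_k$.
 A line of $T$ with foot $x$ and slope $v_0+u$ meets these $k$ sets at some times
 $t_1<\dotsb<t_k$, and summation by parts gives
\[
   0\ <\ \sum_{j=1}^k\xi_j(x+t_ju)\ =\
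    \sum_{j=1}^{k-1}(t_{j+1}-t_j)\,\omega_j(u)\,.
\]
 Therefore $v_0+u\notin S$ whenever all $\omega_j(u)\leq0$.
 There are at most $d{-}1$ forms $\omega_j$ on $\R^{d-1}$, so they either vanish
 on a common non-zero vector or form a basis of the dual space.
 In both cases the inequalities $\omega_j(u)\leq 0$ hold on a ray, which proves
 the claim.

 It follows that the complement of $S$ in the sphere $\R^{d-1}\cup\{\infty\}$ is
 connected.
 By Alexander duality, $H_{d-2}(S)$ is the reduced zeroth \v{C}ech cohomology of
 this complement, so it vanishes.
 The higher homology groups vanish because $S$ is open in $\R^{d-1}$.
\QED

\begin{cor}\label{C:Range}
 Let $n,d\geq3$, and consider the components of $T(\F)$ for all families $\F$ of
 $n$ pairwise disjoint open convex sets in $\R^d$.
 \begin{enumerate}
  \item If $n\leq d{+}1$, their homotopy types are exactly those of the non-empty
    connected open subsets of $\R^{n-3}$.
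  \item For $j\geq 1$, one of them has non-zero homology in degree $j$ if and only
    if $j\leq\min\{n{-}4,\,d{-}3\}$.
 \end{enumerate}
 In particular, they are all acyclic if and only if $d=3$ or $n\leq 4$.
\end{cor}

\noindent{\it Proof.}
 The restrictions follow from Theorem~\ref{T:Limits}, which also settles the case
 $n=3$.
 For $4\leq n\leq d{+}1$, realize the given open set by $n$ sets in $\R^{n-1}$
 using Theorem~\ref{T:Universal}, and multiply each of them by $(-1,1)^{d-n+1}$.
 Scaling the new coordinates to zero is a deformation retraction of the new space
 of transversals onto the old one.
 This proves (1).

 If $j\leq\min\{n{-}4,d{-}3\}$, apply this construction to
 $\R^{j+1}\setminus\{0\}$, using $j{+}4$ sets.
 Their transversals have bounded feet and slopes.
 We may therefore add $n-j-4$ large open boxes, in disjoint unused intervals of
 time, that meet every one of these transversals.
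\QED

\end{document}
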